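\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\omv}{\mathsf{OMv}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\dist}{dist}

\title{Dynamic Least-Squares Regression:\\ Tight Trade-offs between Approximation, Adaptivity and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Peng and Weinstein proved, under the Online Matrix-Vector ($\omv$) Conjecture, that maintaining a $1.01$-approximate least-squares solution in $d$ variables under adaptive row insertions and deletions takes $d^{2-o(1)}$ amortized time. We determine how this cost depends on the approximation factor: for every $2\le C\le d^{1/4}$, a $C$-approximation costs $d^{2\pm o(1)}/C^2$ operations per update. The lower bound assumes $\omv$ and holds for an \emph{oblivious} adversary. The algorithm is unconditional, works against an \emph{adaptive} adversary, and does not depend on the condition number.

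For insertions only and factor $1+\eps$, we reduce the total time from $\Ot(\nnz(A)+d^3)$ to $\Ot(\nnz(A)+d^{\omega})$ against an oblivious adversary, which matches the static problem, and to $\Ot(\nnz(A))+d^{5/2+o(1)}$ against an adaptive one. The exponent $5/2$ is optimal under $\omv$.
\end{abstract}

\section{Introduction}

In least-squares regression (LSR) one is given $A\in\R^{n\times d}$ and $b\in\R^n$. A vector $x$ is a \emph{$C$-approximate} solution if
\[
\|Ax-b\|_2\le C\cdot\min_{x'}\|Ax'-b\|_2 .
\]
For any constant $C>1$, sketching finds one in time $\Ot(\nnz(A)+d^\omega)$ \cite{CW17}. In the dynamic problem the rows and their labels change over time, and an explicit solution is required after every change.

\paragraph{Fully Dynamic LSR.} When rows are both inserted and deleted, recursive least squares \cite{Kal60} maintains the exact solution in $O(d^2)$ time per update. The main theorem of Jiang, Peng and Weinstein \cite{JPW23} says that, under the $\omv$ Conjecture, this is almost optimal for $C=1.01$ and an adaptive adversary. Their proof uses both the small factor and the adaptivity. We remove both restrictions.

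\begin{theorem}[Lower Bound for Fully Dynamic LSR, Informal]\label{thm:i1}
Under the $\omv$ Conjecture, for every $1\le C\le\sqrt d$, maintaining a $C$-approximate solution takes $d^{2-o(1)}/C^2$ amortized time, even against an oblivious adversary.
\end{theorem}

So the quadratic barrier persists for every factor $d^{o(1)}$. Our main result is that it breaks for every factor $d^{\Omega(1)}$, at the rate that Theorem~\ref{thm:i1} allows.

\begin{theorem}[Algorithm for Fully Dynamic LSR, Informal]\label{thm:i2}
For every constant $\gamma>0$ and every $C\ge1$, a $C$-approximate solution can be maintained against an adaptive adversary in amortized time $O(d^{2+\gamma}/C^2+d^{3/2+\gamma})$.
\end{theorem}

The two bounds match for all $C\le d^{1/4}$ and for both kinds of adversary. We know of no earlier truly subquadratic algorithm for approximate LSR under insertions and deletions of dense rows.

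\paragraph{Partially Dynamic LSR.} When rows are only inserted, \cite{JPW23} maintains a $(1+\eps)$-approximation in total time $\Ot(\nnz(A)+\eps^{-4}d^3)$ against an oblivious adversary and $\Ot(\nnz(A)+\eps^{-4}d^5)$ against an adaptive one. (In this section the condition number is polynomial.) Combined with the recent analysis of online row sampling by Goranci et al.\ \cite{GKP26}, their data structure attains the first bound in both cases. We go below $d^3$, and find that the two adversaries then behave differently.

\begin{theorem}[Algorithms for Partially Dynamic LSR, Informal]\label{thm:i3}
Under insertions, a $(1+\eps)$-approximate solution can be maintained in total time $\Ot(\nnz(A)+\eps^{-2}d^\omega)$ against an oblivious adversary, and $\Ot(\nnz(A))+\eps^{-2}d^{5/2+o(1)}$ against an adaptive adversary.
\end{theorem}

\begin{theorem}[Lower Bound for Partially Dynamic LSR, Informal]\label{thm:i4}
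Under the $\omv$ Conjecture, maintaining any constant-factor approximation under $d$ adaptive insertions takes total time $d^{5/2-o(1)}$, even after polynomial preprocessing.
\end{theorem}

Two things are left open. For $C>d^{1/4}$, Theorems~\ref{thm:i1} and~\ref{thm:i2} do not match. The term $d^{3/2}$ is the cost of lazy inverse maintenance \cite{San04,BNS19}, and we do not claim that it is necessary. Also, our algorithms, like that of \cite{JPW23}, are analyzed in exact arithmetic, and we do not study their numerical stability.

\subsection{Related work}

\paragraph{Fine-grained complexity} The $\omv$ Conjecture is due to \cite{HKNS15}. Its hinted variants \cite{BNS19} have recently been refuted in some parameter ranges \cite{AV26}, and we do not use them. Our reductions borrow two ideas from \cite{JPW23}: a regularizer that forces the solution to be short, and iterative refinement. Separations between oblivious and adaptive adversaries for other dynamic problems appear in \cite{BKM22,BBF25}.

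\paragraph{Dynamic sparsification and regression} Online row sampling was introduced in \cite{CMP20}. We use its robustness \cite{GKP26} as a black box. Liu et al.\ \cite{LPT25} maintain leverage score overestimates under adaptive insertions and deletions, at an additive cost of $\Ot(d^6)$ per batch of updates. Cherapanamjeri et al.\ \cite{CSW23} maintain the optimal \emph{value} under adaptive changes to the labels.

\section{Technical Overview}

\subsection{Lower bounds}
Penalize $\|By-w\|$ heavily and $\|y\|$ lightly. Then every approximate solution is close to a pair $(y,By)$. One more row forces $y$ to have correlation $\Omega(1/C)$ with a vector $v$ of our choice. Matching pursuit \cite{MZ93} recovers $Bv$ from $\Ot(C^2)$ such pairs. Using a separate copy of the data structure for each step makes the reduction oblivious.

Without deletions we use adaptivity instead. After each output we insert a row that the optimum satisfies and that forbids the error just made. Successive errors are then nearly orthogonal, so they average out. About $\sqrt d$ insertions yield one product, and one copy yields about $\sqrt d$ products.

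\subsection{Algorithms}
Let $G$ be the Gram matrix at the start of a phase of $\sqrt d$ updates. The exact algorithm needs $G^{-1}m$ for every updated row $m$, and this product is what we must avoid.

\paragraph{Insertions} We restrict the correction to about $d/k$ random directions. Their effect on the new rows can imitate that of any correction, at $k$ times the squared norm. The directions are drawn in advance, so their inner products with the new rows can be computed in batches.

\paragraph{Deletions} A deletion can make a direction almost free, and random directions will miss it. Suppose we have a sample of the rows and its pseudoinverse. We show that after \emph{any} $K$ deletions, it suffices to discard, or \emph{trim}, $\Ot(K)$ sampled rows for the rest to be dominated by the surviving matrix. The pseudoinverse columns of the trimmed rows then approximately span the cheap directions. Drawing a new sample in every phase is too slow. So we repair the sample on the trimmed subspace by a smaller sample, and recurse, in the spirit of multi-level expander pruning \cite{NSW17}.

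\paragraph{Oblivious insertions} Here we maintain independent samples from a Gaussian whose covariance is the inverse Gram matrix. We treat new rows as perturbed observations, as in the ensemble Kalman filter \cite{BLE98}. Giving up one sample per row leaves the others \emph{exactly} distributed according to the new Gaussian. This yields $\Ot(d^{\omega-1})$ time per operation.

\section{Preliminary}\label{sec:pre}

\paragraph{Notations} We write $\|\cdot\|$ for the Euclidean and spectral norms. For $G\succeq0$ we put $\|z\|_G^2=z^\top Gz$ and $\dist_G(z,V)=\min_\xi\|z-V\xi\|_G$. The pseudoinverse of $X$ is $X^+$. The notation $\Ot$ hides powers of $\log d$, and w.h.p.\ means with probability $1-d^{-c}$ for any desired constant $c$.

\subsection{Model}
The input starts with $O(d)$ rows and receives $T$ updates, where $d\le T\le\poly(d)$. An update inserts a row with its label, or deletes one. We assume that $M=[A,b]$ always has full column rank; adding $d+1$ arbitrarily small regularization rows ensures this. Put $G=M^\top M$, $H=A^\top A$ and $\OPT=\min_x\|Ax-b\|^2$. The \emph{loss} of $x$ is $\|Ax-b\|^2=\|(x,-1)\|_G^2$. An oblivious adversary fixes the updates in advance. An adaptive adversary sees all earlier outputs.

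The algorithms run on a real RAM with square roots and with uniform and Gaussian random numbers. The reductions are valid both in that model and on a word RAM with $O(\log d)$-bit words. Each lower bound holds in whichever model the following conjecture is assumed.

\begin{conjecture}[$\omv$ \cite{HKNS15}]
For no constant $\gamma>0$ can one preprocess $B\in\{0,1\}^{n\times n}$ in polynomial time, and then return the Boolean products $Bz$ for $Q$ vectors $z\in\{0,1\}^n$ arriving online, $n\le Q\le\poly(n)$, in total time $O(Qn^{2-\gamma})$ with error probability at most $1/3$.
\end{conjecture}

\subsection{Mathematical tools}
We fix $\omega<5/2$ such that $n\times n$ matrices can be multiplied in time $O(n^\omega)$. Any $\omega>9/4$ is admissible \cite{Ope26,ABZ26}. Inverses and Cholesky and QR factorizations then take time $\Ot(n^\omega)$ (see \cite{DDH07}).

\begin{fact}[The dual exponent is $1/2$; see \cite{ABZ26} and the account in \cite{Thin26}]\label{fact:mm}
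A matrix product with dimensions $n,n,\sqrt n$, in any order, takes time $n^{2+o(1)}$. Hence for $r\ge\sqrt n$, one with dimensions $n,n,r$ takes time $rn^{3/2+o(1)}$.
\end{fact}

With an older bound $\alpha<1/2$ on the dual exponent, the same proofs with $d^\alpha$ in place of $\sqrt d$ give the exponents $2-\alpha$ and $3-\alpha$ in place of $3/2$ and $5/2$.

We use two standard concentration bounds. First, a suitably scaled Gaussian matrix with $O(\theta^{-2}(K+\log(1/\delta)))$ rows changes all squared norms in a fixed $K$-dimensional subspace by a factor in $[1,1+\theta]$, with probability $1-\delta$. Second, let $0\preceq X_i\preceq\rho I$ be independent matrices of order $n$. With probability $1-ne^{-\Omega(1/\rho)}$, their sum is $\preceq2I$ if its mean is $\preceq I$, and is $\succeq I/2$ if its mean is $I$ (matrix Chernoff \cite{Tro12}). We also need the following.

\begin{lemma}[{Control by two points, \cite[Theorem 3.1.1]{Tal95}}]\label{lem:tal}
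Let $x=(x_1,\dots,x_s)$ have independent, identically distributed coordinates, and let $\Pr[x\in\mathcal A]\ge1/2$. With probability at least $1-4\cdot2^{-u}$, there are $y,y'\in\mathcal A$ such that $x_i\in\{y_i,y'_i\}$ for all but at most $u$ indices $i$.
\end{lemma}

The next three lemmas are proved in Appendix~\ref{app}. A \emph{factor} for $G\succ0$ is a square matrix $W$ with $WW^\top=G^{-1}$. Here $G$ has order $d$ or $d+1$.

\begin{lemma}[Factor maintenance]\label{lem:factor}
Let $G'\succ0$ arise from $G\succ0$ by $O(\sqrt d)$ row updates. From a factor for $G$ one can compute, in time $d^{2+o(1)}$, a factor for $G'$ and a rank-$O(\sqrt d)$ factorization of $G'^{-1}-G^{-1}$.
\end{lemma}

\begin{lemma}[Row sampler]\label{lem:sampler}
A matrix $E$ with $\poly(d)$ rows and $\Ot(d)$ columns can be stored so that row insertions, row deletions and queries take time $\Ot(d)$. A query is a vector $z$ with $Ez\ne0$. Over $\poly(d)$ adaptive operations, the structure can be coupled to agree w.h.p.\ with an oracle that uses fresh randomness to return index $i$ with probability $(Ez)_i^2/\|Ez\|^2$.
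\end{lemma}

From now on we identify a sampler with its oracle.

\begin{lemma}[Random search directions]\label{lem:dir}
Suppose we are given a factor for $G$ and an integer $1\le k\le\sqrt d$. Then $O(\sqrt d)$ rows arrive adaptively, and $U_t$ denotes the matrix of the first $t$ of them. After the $t$-th row one can produce a matrix $Y_t$ with $d^{1+o(1)}/k$ columns, together with $U_tY_t$, such that w.h.p.
\begin{enumerate}
\item[(i)] $\|Y_ty\|_G\le\|y\|$ for all $y$;
\item[(ii)] for every $w$ there is $y$ with $U_tY_ty=U_tw$ and $\|y\|^2\le k\|w\|_G^2$.
\end{enumerate}
The first $t$ steps take total time $d^{2+o(1)}(1+t/k)$.
\end{lemma}

\section{Lower bound for fully dynamic LSR}

\begin{theorem}[Formal version of Theorem~\ref{thm:i1}]\label{thm:lb}
Let $d=2n$ and $1\le C\le\sqrt d$. Suppose a data structure has polynomial preprocessing time and amortized update time $u\ge d$, and that against an oblivious adversary each output is $C$-approximate with probability at least $2/3$. Then $\omv$ can be solved in amortized time $\Ot(C^2u)$ per vector. Hence the $\omv$ Conjecture rules out $u=O(d^{2-\gamma}/C^2)$ for every constant $\gamma>0$. The hard instances have at most $d+2$ rows at any time, with polynomially bounded integer entries.
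\end{theorem}

The condition $u\ge d$ only accounts for reading a row.

\begin{proof}
Given $B$, put $\lambda=n^3$. The variables are $(y,w)\in\R^n\times\R^n$, and the $d+1$ initial rows encode the loss
\[
1+\|y\|^2+\lambda^2\|By-w\|^2 .
\]
To \emph{probe} an integer vector $v$, we insert the row that adds $(\langle v,y\rangle-\|v\|^2)^2$ to the loss, read the output, and delete the row.

\medskip\noindent\textbf{Boosting.} A \emph{group} consists of $O(\log n)$ independent copies of the data structure and its own Johnson--Lindenstrauss matrix $\Pi$, with $\Pi B$ precomputed. It estimates the loss of each copy's output in time $\Ot(n)$ and returns the best one. On an oblivious sequence, all outputs of a group are $2C$-approximate w.h.p. Rename $2\lceil C\rceil$ as $C$, so that $C=O(\sqrt n)$.

\medskip\noindent\textbf{One probe.} Let $\|v\|\ge n^3$. The point $(v,Bv)$ has loss $1+\|v\|^2\le4\|v\|^2$. So the output satisfies
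\[
\|y\|\le2C\|v\|,\qquad \|By-w\|\le2C\|v\|/\lambda,\qquad \langle v,y\rangle\ge\|v\|^2-2C\|v\|\ge\|v\|^2/2 .
\]
With $\eta=1/(8C^2)$ we obtain
\[
\|v-\eta y\|^2\le(1-\eta+4C^2\eta^2)\|v\|^2=(1-\eta/2)\|v\|^2 .
\]
Let $v'$ be $v-\eta y$ rounded to integers. Rounding moves the vector by at most $\sqrt n\le\eta\|v\|/8$, so $\|v'\|\le(1-\eta/8)\|v\|$.

\medskip\noindent\textbf{One product.} Given $z\in\{0,1\}^n$, put $v_1=n^6z$. While $\|v_j\|\ge n^3$, probe $v_j$ \emph{in the $j$-th group}, obtain $(y_j,w_j)$, and put $v_{j+1}=v_j'$. This stops after $R=O(C^2\log n)$ steps. Since $\|B\|\le n$,
\[
\Big\|Bv_1-\eta\sum_jw_j\Big\|\le n\cdot n^3+R\,n\sqrt n+R\,\eta\cdot2C\|v_1\|/\lambda=\Ot(n^4).
\]
Dividing by $n^6$ and rounding gives $Bz$ exactly. The amortized cost is $\Ot(Ru)$.

Correct $\omv$ answers are unique, so we may regard the vectors $z$ as fixed in advance. The whole input of group $j$ is then a function of the coins of groups $1,\dots,j-1$. Thus every group faces an oblivious adversary.
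\end{proof}

\section{Algorithm for fully dynamic LSR}

\begin{theorem}[Formal version of Theorem~\ref{thm:i2}]\label{thm:ub}
For every constant $\gamma>0$ and every $C\ge1$, there is a randomized data structure with preprocessing time $\Ot(d^\omega)$ that, w.h.p.\ against an adaptive adversary, outputs a $C$-approximate solution after every update and has amortized update time $O(d^{2+\gamma}/C^2+d^{3/2+\gamma})$.
\end{theorem}

In this section, constants and powers of $\log d$ may depend on $\gamma$. Put
\[
L=\lceil1/\gamma\rceil,\qquad \Lambda=2\cdot20^{L+1},\qquad k=\big\lfloor\min\{C^2/(60\Lambda^2),\sqrt d\}\big\rfloor .
\]
If $k=0$ then $C=O(1)$, and the exact $O(d^2)$-time method suffices. So assume $k\ge1$. Each high-probability claim below is proved up to the first failure of any other, and a union bound combines them.

\subsection{Data structure}
The current matrix $M$ is kept in a row sampler. There are levels $j=0,\dots,L$, which are rebuilt from time to time. Rebuilding a level also rebuilds all later levels, in order. Let $G_j$ be the Gram matrix at the moment when level $j$ was last built. Let $G_j^-$ be the Gram matrix of the rows that were present then and have not been deleted since. It may be singular. Note that
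\begin{equation}\label{eq:mono}
G_j^-\preceq G_j\qquad\text{and}\qquad G_j^-\preceq G_L^- .
\end{equation}

Level $j$ stores matrices $\Gamma_j,S_j,Z_j$, which are fixed between rebuilds, and a diagonal $0/1$ matrix $D_j$. They define, starting from $R_{-1}=0$,
\begin{equation}\label{eq:rec}
N_j=I-\Gamma_jR_{j-1},\qquad E_j=D_jS_jN_j,\qquad R_j=\Gamma_jR_{j-1}+Z_jE_j .
\end{equation}
Informally, $R_jz$ reconstructs $z$ from the rows sampled at levels $0,\dots,j$, and $N_jz$ is the part that the levels before $j$ miss. A \emph{trim} at level $j$ changes one diagonal entry of $D_j$ from $1$ to $0$. By \eqref{eq:rec}, a trim changes each $N_i$ and each $R_i$ by a matrix of rank at most one.

\paragraph{Building level $j$.}
\begin{enumerate}
\item Put $\Gamma_0=I$. For $j\ge1$ put $\Gamma_j=(G_{j-1}+U^\top U)^{-1}G_{j-1}$, where $U$ holds the rows inserted since level $j-1$ was built.
\item Let $\cV_j$ be the current range of $N_j$ and let $r_j=\dim\cV_j$. Let $Q$ be a basis of $\cV_j$ with $Q^\top G_jQ=I$. For each row $m_i$ of $M$ put $\tau_i=\|Q^\top m_i\|^2$, so that $\sum_i\tau_i=r_j$.
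\item Draw $s=\Theta(r_j\log d)$ rows independently, row $i$ with probability $\tau_i/r_j$. Scale row $i$ by $\sqrt{r_j/(s\tau_i)}$, and let the scaled rows form $S_j$.
\item Put $Z_j=Q(S_jQ)^+$ and $D_j=I$.
\end{enumerate}
If $r_j=0$ the sample is empty. A draw in step 3 is a sampler query with $Qg$, where $g\sim\N(0,I)$. It returns $i$ with probability $\mathbb E[(m_i^\top Qg)^2/\|g\|^2]=\tau_i/r_j$. We compute $\tau_i$ only for the rows drawn.

\paragraph{When to rebuild.} Put $K_{-1}=d$ and $K_j=\lceil d^{1-j/(2L)}\rceil$ for $0\le j\le L$. A \emph{$j$-event} is an update, or a trim at a level smaller than $j$. Level $j$ is rebuilt as soon as it has seen $K_j$ $j$-events. A \emph{phase} is one lifetime of level $L$, so it has at most $K_L=\lceil\sqrt d\rceil$ updates.

\begin{lemma}[Properties of a level]\label{lem:level}
W.h.p., $\|Z_jc\|_{G_j}\le\sqrt2\|c\|$ for all $c$, and $R_j=I$ immediately after level $j$ is built. For $j\ge1$, $\|\Gamma_jw\|_{G_j}\le\|w\|_{G_{j-1}}$ for all $w$.
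\end{lemma}
\begin{proof}
Matrix Chernoff gives $(S_jQ)^\top(S_jQ)\succeq I/2$. This proves the bound on $Z_j$, and shows that $Z_jS_j$ is the identity on $\cV_j$. So $I-R_j=(I-Z_jS_j)N_j=0$ after the build. For the last claim, put $G'=G_{j-1}+U^\top U\succeq G_j$. Then $\|\Gamma_jw\|_{G'}^2=w^\top G_{j-1}G'^{-1}G_{j-1}w\le\|w\|_{G_{j-1}}^2$.
\end{proof}

During a phase, $I-R_L$ is therefore a sum of rank-one matrices $fh^\top$, one for each trim. Let $V$ be the matrix whose columns are these vectors $f$. Then
\begin{equation}\label{eq:dist}
\dist_{G_L}(z,V)\le\|R_Lz\|_{G_L}\qquad\text{for all }z .
\end{equation}

\paragraph{Processing an update.} After recording the update, we do the following. The rebuilding rule is applied after every update and every trim.
\begin{enumerate}
\item \textsc{Test} (Lemma~\ref{lem:test}) either certifies that
\begin{equation}\label{eq:inv}
\dist_{G_L}(z,V)^2\le6\Lambda^2\|z\|^2_{G_L^-}\qquad\text{for all }z,
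\end{equation}
or returns the vector $G_Lz$ for a \emph{witness} $z$, meaning that $\dist_{G_L}(z,V)>\Lambda\|z\|_{G_L^-}$.
\item \textsc{Trim}. Given a witness, put $\mu_j=20^{-j}\|E_jz\|$ and $\mu=\max_j\mu_j$. Choose a level $j$ with $\mu_j\ge\mu/2$. Trim one coordinate at that level, coordinate $i$ with probability $(E_jz)_i^2/\|E_jz\|^2$. Return to \textsc{Test}.
\item \textsc{Output}. Once \eqref{eq:inv} is certified, compute a solution by Lemma~\ref{lem:out}.
\end{enumerate}

\subsection{Analysis for adaptive adversary}

We first bound the number of trims. Fix one lifetime of level $j$, and condition on everything that happened before $S_j$ is drawn. A \emph{scenario} is a sequence of at most $K_j$ events, each of which is a trim at a smaller level or the deletion of a row present at the build. There are $d^{O(K_j)}$ scenarios. A scenario determines the final value $G'$ of $G_j^-$. It also determines the sum $\cV'$ of all the ranges that $N_j$ has along the way.

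\begin{lemma}[A small set to trim exists]\label{lem:exist}
W.h.p., every scenario has a set $X$ of $O(K_j\log d)$ coordinates such that
\[
\sum_{i\notin X}(S_jz)_i^2\le4\|z\|_{G'}^2\qquad\text{for all }z\in\cV' .
\]
\end{lemma}
\begin{proof}
Fix a scenario with $a$ trims and $a'$ deletions. Then $\cV'\supseteq\cV_j$ and $\dim\cV'\le r_j+a$. The number $\tau_i\le1$ is the least $\tau$ such that $(m_i^\top z)^2\le\tau\|z\|^2_{G_j}$ on $\cV_j$. For a surviving row, let $\tau_i'$ be the least $\tau$ such that $(m_i^\top z)^2\le\tau\|z\|_{G'}^2$ on $\cV'$. Then $\tau_i'\ge\tau_i$. The $\tau_i'$ are the leverage scores of the surviving matrix restricted to $\cV'$, so they sum to at most $r_j+a$. Hence
\[
\sum_{i\text{ surviving}}(\tau_i'-\tau_i)\le(r_j+a)-(r_j-a')\le K_j .
\]
Call a row \emph{bad} if it is deleted or if $\tau_i'>2\tau_i$. The $\tau_i$ of the bad rows sum to at most $2K_j$.

Let $\mathcal A$ be the set of outcomes of the $s$ draws with two properties: at most $8K_js/r_j$ draws are bad, and the remaining draws contribute at most $2\|z\|_{G'}^2$ to $\|S_jz\|^2$ for every $z\in\cV'$. The first property has probability at least $3/4$ by Markov's inequality. So does the second, by matrix Chernoff on $\cV'$ modulo the kernel of $G'$. Indeed, each draw that is not bad contributes at most $(2r_j/s)\|z\|_{G'}^2$, and the expected total is at most $\|z\|^2_{G'}$. Thus $\Pr[\mathcal A]\ge1/2$.

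Apply Lemma~\ref{lem:tal} with $u=O(K_j\log d)$, large enough for a union bound over all scenarios. Let $X$ consist of the exceptional indices and the indices that are bad in $y$ or in $y'$. Every other draw agrees with a draw of $y$ or $y'$ that is not bad. Together these contribute at most $(2+2)\|z\|_{G'}^2$.
\end{proof}

The algorithm does not know $X$, but it hits $X$ often.

\begin{lemma}[Number of trims]\label{lem:trims}
W.h.p., each lifetime of level $j$ has $O(K_j\log d)$ trims at level $j$.
\end{lemma}
\begin{proof}
Consider a call to \textsc{Trim} with witness $z$ that chooses level $j$. By \eqref{eq:rec} and Lemma~\ref{lem:level}, for every $i$,
\[
\|R_iz\|_{G_i}\le\sqrt2\sum_{i'\le i}\|E_{i'}z\|\le2\cdot20^i\mu .
\]
Taking $i=L$ and using \eqref{eq:dist} gives $\|z\|_{G_L^-}<2\cdot20^L\mu/\Lambda=\mu/20$. In particular $\mu>0$. By \eqref{eq:mono},
\begin{equation}\label{eq:small}
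\|N_jz\|_{G_j^-}\le\|z\|_{G_L^-}+\|\Gamma_jR_{j-1}z\|_{G_j}\le3\cdot20^{j-1}\mu\le0.3\,\|E_jz\| .
\end{equation}

Fix a scenario and its set $X$. Suppose that the events so far, of the two kinds that scenarios record, form a prefix of it. Then $N_jz\in\cV'$ and $G'\preceq G_j^-$. By Lemma~\ref{lem:exist} and \eqref{eq:small}, the coordinates outside $X$ carry at most a fraction $4\cdot0.3^2<1/2$ of $\|E_jz\|^2$. Coordinates that were already trimmed carry nothing. So, conditionally on the past, the trim hits a new element of $X$ with probability at least $1/2$.

There can be at most $|X|$ hits. By Azuma's inequality, for $u\ge4|X|$, the probability of $u$ trims at level $j$ while the history is a prefix of this scenario is $e^{-\Omega(u)}$. Take $u=O(K_j\log d)$ and a union bound over all scenarios. The actual history is one of them.
\end{proof}

So a phase has $\Ot(\sqrt d)$ trims, and $V$ has $\Ot(\sqrt d)$ columns. Section~\ref{sec:time} shows how to keep $V$ and $G_LV$ explicitly, along with a factor $W$ for $G_L$. We assume this for now. For the rest of this subsection write $G=G_L$ and $G^-=G_L^-=G-B^\top B$, where $B$ holds the rows present at the start of the phase that have been deleted.

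\begin{lemma}[\textsc{Test}]\label{lem:test}
W.h.p., \textsc{Test} can be performed in time $\Ot(d^{3/2})$ per update or trim, plus $d^{2+o(1)}$ per phase.
\end{lemma}
\begin{proof}
Let $P=V(V^\top GV)^+V^\top G$ be the $G$-orthogonal projection onto the span of $V$. For a coefficient vector $y$ put $z_y=G^{-1}B^\top y$, and define two quadratic forms
\[
\Phi(y)=\|y\|^2-\|Pz_y\|_G^2,\qquad \Psi(y)=\|z_y-Pz_y\|_G^2=\dist_G(z_y,V)^2 .
\]
We have $Pz_y=V\xi_y$ with $\xi_y=(V^\top GV)^+(BV)^\top y$. So the small matrices $V^\top GV$ and $BV$ determine $\Phi$. Also $\Psi(y)=\|W^\top(B^\top y-GV\xi_y)\|^2$.

Put $\theta=1/(3\Lambda^2)$. At the start of the phase, draw a Gaussian matrix $\Pi$ with $\Ot(\sqrt d)$ rows and compute $\Pi W^\top$. Given the state at that time, the span of $B^\top$ and $GV$ is determined by a sequence of $\Ot(\sqrt d)$ deletions and trims. It is therefore one of $\exp(\Ot(\sqrt d))$ subspaces, each of dimension $\Ot(\sqrt d)$. By a union bound over them, the form $\widetilde\Psi(y)=\|\Pi W^\top(B^\top y-GV\xi_y)\|^2$ satisfies $\Psi\le\widetilde\Psi\le(1+\theta)\Psi$ throughout the phase.

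The matrices $V^\top GV$, $BV$, $\Pi W^\top B^\top$ and $\Pi W^\top GV$ can be extended in time $\Ot(d^{3/2})$ per deletion or trim. Within the same time, symmetric Gaussian elimination either shows that $\Phi-(1+\theta)\widetilde\Psi$ is nonnegative or finds a $y$ on which it is negative. To analyze the two cases, change coordinates so that $G=I$. Then $P$ is an orthogonal projection and $\Sigma=BB^\top\preceq I$.

\emph{The form is nonnegative.} Then $\Phi\ge(1+\theta)\Psi$, which says $B\big(P+(1+\theta)(I-P)\big)B^\top\preceq I$. A matrix and its transpose have the same norm, so $B^\top B\preceq P+(1+\theta)^{-1}(I-P)$. Hence $G^-\succeq\frac{\theta}{1+\theta}(I-P)$, which implies \eqref{eq:inv}.

\emph{The form is negative at $y$.} Then $\Phi(y)<(1+3\theta)\Psi(y)$, and so
\[
\|z_y\|_{G^-}^2=y^\top(\Sigma-\Sigma^2)y\le y^\top(I-\Sigma)y=\Phi(y)-\Psi(y)<\Psi(y)/\Lambda^2 .
\]
Thus $z_y$ is a witness. We return $Gz_y=B^\top y$.
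\end{proof}

\begin{lemma}[\textsc{Output}]\label{lem:out}
If \eqref{eq:inv} holds, then w.h.p.\ a $C$-approximate solution can be computed in amortized time $d^{2+o(1)}/k$ per update, plus $\Ot(d^{3/2})$ per trim and $d^{2+o(1)}$ per phase.
\end{lemma}
\begin{proof}
Run Lemma~\ref{lem:dir} afresh in each phase. Feed it the last unit vector $e_{d+1}^\top$ first, then each inserted row, and a zero row for each deletion. Let $\bar U$ be the matrix fed so far and let $Y$ be the current matrix of directions. Let $U$ hold the rows inserted in this phase that are still present, so the current Gram matrix is $G^-+U^\top U$. We minimize
\[
F(\xi,y)=\|V\xi\|_{G^-}^2+\|y\|^2+\|U(V\xi+Yy)\|^2\quad\text{subject to}\quad e_{d+1}^\top(V\xi+Yy)=-1,
\]
and output the $x$ with $(x,-1)=V\xi+Yy$. Since $\|Yy\|_{G^-}\le\|Yy\|_G\le\|y\|$, the loss of $x$ is at most $2F(\xi,y)$.

Let $z^*=(x^*,-1)$ be optimal. By \eqref{eq:inv}, $z^*=V\xi+w$ with $\|w\|_G^2\le6\Lambda^2\OPT$. Choose $y$ with $\bar UYy=\bar Uw$ and $\|y\|^2\le k\|w\|_G^2$. This pair is feasible, and
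\[
F(\xi,y)\le2\|z^*\|^2_{G^-}+2\|w\|_G^2+k\|w\|_G^2+\|Uz^*\|^2\le30\Lambda^2k\OPT .
\]
So the loss of $x$ is at most $60\Lambda^2k\OPT\le C^2\OPT$.

For the running time, maintain $\bar UV$ in the same way as $BV$, and use $V^\top G^-V=V^\top GV-(BV)^\top BV$. An optimal $y$ lies in the row space of $\bar UY$. The matrix $(\bar UY)(\bar UY)^\top$ has order $O(\sqrt d)$ and takes time $d^{2+o(1)}/k$ to form. What remains is a quadratic problem in $\Ot(\sqrt d)$ variables with one linear constraint, which takes time $\Ot(d^{3/2})$. Finally, $V\xi+Yy$ takes time $d^{2+o(1)}/k$.
\end{proof}

\subsection{Runtime analysis}\label{sec:time}

\paragraph{Representation.} We embed \eqref{eq:rec} in one matrix inverse, as in \cite{vdB21}, and maintain that inverse lazily, as in \cite{San04}. Pad each $S_j$ with zero rows, and each $Z_j$ with zero columns, to a fixed size $O(d\log d)$. For an input vector $q$, with $w_{-1}=0$, consider the equations
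\[
z=G_L^{-1}q,\quad \hat w_j=\Gamma_jw_{j-1},\quad \hat c_j=S_jz-S_j\hat w_j,\quad c_j=D_j\hat c_j,\quad w_j=\hat w_j+Z_jc_j,\quad w'=G_Lw_L .
\]
They form a unit lower triangular system $\cT$ of order $\Ot(d)$. The matrices $R_j$, $\Gamma_jR_{j-1}$ and $E_jG_L^{-1}$ are blocks of $\cT^{-1}$. We store $\cT^{-1}$ explicitly at the start of each phase.

\paragraph{Cost of a trim.} A trim changes one entry of $\cT$. By the Sherman--Morrison formula, it adds to $\cT^{-1}$ a multiple of the product of one of its columns and one of its rows. We keep these rank-one terms unexpanded. A phase has $\Ot(\sqrt d)$ of them, so a current row or column takes time $\Ot(d^{3/2})$. The $w_L$-block of the column used is the new column $f$ of $V$, and its $w'$-block is $G_Lf$.

To choose the trim, let $E$ stack the matrices $20^{-j}E_jG_L^{-1}$ as they were at the start of the phase. At that time we store $[E,I]$ in a second row sampler, in time $\Ot(d^2)$. Given $q=G_Lz$, the current vector $(20^{-j}E_jz)_j$ equals $Eq+p$, where $p$ is computed from the rank-one terms in time $\Ot(d^{3/2})$. So the query $(q,p)$ samples a coordinate of this vector with probability proportional to its square. W.h.p., the most frequent level $j$ among $O(\log d)$ samples has $\mu_j\ge\mu/2$. We then take new samples until one lies in level $j$, and trim it. In all, a trim costs $\Ot(d^{3/2})$.

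\paragraph{Cost of a rebuild.} At the end of a phase we expand the rank-one terms and update $G_L$, its inverse and its factor. The resulting change to $\cT$ has rank $O(\sqrt d)$, and we apply it to $\cT^{-1}$ by Woodbury's identity. By Fact~\ref{fact:mm} and Lemma~\ref{lem:factor}, all this takes time $d^{2+o(1)}$. Each level keeps a copy of $G_j^{-1}$.

Now consider building level $j\ge1$. The matrix
\[
I-\Gamma_j=G_{j-1}^{-1}U^\top(I+UG_{j-1}^{-1}U^\top)^{-1}U
\]
has rank at most $K_{j-1}$. By Lemma~\ref{lem:trims}, $I-R_{j-1}$ has rank $\Ot(K_{j-1})$. Since $N_j=(I-\Gamma_j)+\Gamma_j(I-R_{j-1})$, we get $r_j=\Ot(K_{j-1})$. This bound also holds for $j=0$.

We first put $\Gamma_j$ into $\cT$ and read $N_j$ from $\cT^{-1}$. Multiplying $N_j$ by $\Ot(K_{j-1})$ Gaussian vectors gives, almost surely, a spanning set of $\cV_j$, from which we obtain $Q$. We then put $S_j,Z_j,D_j$ into $\cT$. Each change to $\cT$ has rank $\Ot(K_{j-1})$ and is available in factored form. So the build consists of $\Ot(K_{j-1})$ sampler queries, and $O(1)$ products, inversions and factorizations that have one dimension $\Ot(K_{j-1})$ and the others $\Ot(d)$. It takes time $K_{j-1}d^{3/2+o(1)}$.

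\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Correctness follows from Lemmas~\ref{lem:test} and~\ref{lem:out}. Let $n_j$ be the total number of $j$-events, for $0\le j\le L+1$. Let $\rho_j$ be the number of builds of level $j$, with $\rho_{-1}=1$. Then $n_0=T$, and
\[
\rho_jK_j\le\rho_{j-1}K_{j-1}+n_j,\qquad n_{j+1}\le n_j+O(\rho_jK_j\log d),
\]
by the rebuilding rule and Lemma~\ref{lem:trims}. Since $L$ is a constant and $T\ge d$, induction gives $n_j=\Ot(T)$ and $\rho_j=\Ot(T/K_j)$.

Thus there are $\Ot(T)$ trims and $\Ot(T/\sqrt d)$ phases, which cost $Td^{3/2+o(1)}$ together with the tests. The builds of level $j$ cost $\Ot(T/K_j)\cdot K_{j-1}d^{3/2+o(1)}=Td^{3/2+\gamma/2+o(1)}$ at most. The outputs cost $Td^{2+o(1)}/k$. These terms sum to the claimed bound.
\end{proof}

\section{Partially dynamic LSR with incremental updates}

Let $\kappa\ge2$ bound the ratio of the largest singular value of the final $M$ to the least singular value of the initial $M$.

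\begin{theorem}[Formal version of Theorem~\ref{thm:i3}]\label{thm:inc}
For $0<\eps<1/8$, a $(1+\eps)$-approximate solution can be maintained w.h.p.\ under $T$ insertions in total time
\begin{align*}
&\Ot\big(T+\nnz(A)+\eps^{-2}d^{\omega}\log\kappa\big)&&\text{against an oblivious adversary,}\\
&\Ot\big(T+\nnz(A)\big)+\eps^{-2}d^{5/2+o(1)}\log\kappa&&\text{against an adaptive adversary.}
\end{align*}
Here $A$ is the final matrix, and the solution is kept explicitly in memory.
\end{theorem}

\subsection{Data structure}

\begin{lemma}[Gaussian conditioning]\label{lem:cond}
Let $H\succ0$, and for a matrix $U$ put $H'=H+U^\top U$, $S=I+UH^{-1}U^\top$ and $K=H^{-1}U^\top S^{-1}$. Let $X$ have independent $\N(0,H^{-1})$ columns, and let $R=UX+\Xi$, where $\Xi$ is an independent standard Gaussian matrix. Then $R$ has independent $\N(0,S)$ columns. The matrix $X'=X-KR$ has independent $\N(0,H'^{-1})$ columns and is independent of $R$.
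\end{lemma}
\begin{proof}
The pairs of corresponding columns of $X'$ and $R$ are independent centered Gaussian vectors. Within a pair, the cross-covariance is $H^{-1}U^\top-KS=0$. A column of $X'$ has covariance $H^{-1}-KSK^\top$, which is $H'^{-1}$ by Woodbury's identity.
\end{proof}

\begin{lemma}[Gaussian source]\label{lem:source}
Let $H\succ0$ have order $d$ or $d+1$. One can support two operations: replace $H$ by $H+uu^\top$, and draw a vector whose law, given all earlier operations and answers, is exactly $\N(0,H^{-1})$. Any $N$ adaptive operations take time $\Ot((N+d)d^{\omega-1})$.
\end{lemma}
\begin{proof}
Regard a draw as also inserting $u=0$. Put $m_j=2^j(1+j/2)$, so that $m_0=1$ and $m_j=2m_{j-1}+2^{j-1}$. We describe a procedure $\textsc{Run}(j,X)$ that serves the next $2^j$ operations. It requires that, given the history, $X$ has $m_j$ independent $\N(0,H^{-1})$ columns for the current $H$.

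For $j=0$, return the single column if a draw is requested. Otherwise split $X=[X_1,X_2]$, where $X_1$ has $m_{j-1}$ columns, and call $\textsc{Run}(j-1,X_1)$. Let $U$ hold the $2^{j-1}$ rows inserted during that call. The history so far is independent of $X_2$. Form $R=UX_2+\Xi$, and compute from $R$ a matrix $Q$ with $m_{j-1}$ orthonormal columns such that $RQ=0$. In the notation of Lemma~\ref{lem:cond}, $X_2Q=X_2'Q$, and $Q$ is independent of $X_2'$. By rotation invariance, $X_2Q$ has independent $\N(0,H'^{-1})$ columns. Call $\textsc{Run}(j-1,X_2Q)$.

Fix $h$ with $d\le2^h<2d$. Every $2^h$ operations, we update $H$, compute a factor for it, generate $m_h$ columns and start $\textsc{Run}(h,\cdot)$. This takes time $\Ot(d^\omega)$. There are $2^{h-j}$ calls with parameter $j$, each of cost $\Ot(d\,2^{j(\omega-1)})$, so they also take time $\Ot(d^\omega)$ in total.
\end{proof}

\begin{lemma}[{Online row sampling, \cite[Section 3.1]{GKP26}}]\label{lem:online}
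Consider an adaptive stream of at most $n$ rows, and let $\widetilde G$ be the Gram matrix of the rows kept so far. Suppose that each row $m$ is kept with some probability
\[
p\ge\min\{1,\;8(1+\eps)\eps^{-2}\log n\cdot m^\top(\widetilde G+mm^\top)^+m\}
\]
and is then scaled by $p^{-1/2}$. With probability at least $1-2/n$, $(1-\eps)G\preceq\widetilde G\preceq(1+\eps)G$ at all times.
\end{lemma}

We keep the initial rows and run a Gaussian source for $\widetilde G$. At the start, and after each kept row, we draw $O(\log d)$ new vectors $g$. For an arriving row $m$, let $\hat\tau$ be the average of $(m^\top g)^2$ over these vectors. We keep $m$ with probability $\min\{1,c\,\eps^{-2}\hat\tau\log d\}$, for a large constant $c$. The output changes only when a row is kept.

W.h.p., $\hat\tau$ is always within a factor $2$ of $m^\top\widetilde G^{-1}m$, for the same reason as in \cite{JPW23}. Once the adversary's coins are fixed, the rows it would send while the output stays unchanged are determined before the vectors $g$ are drawn. So Lemma~\ref{lem:online} applies.

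Inserting $m$ multiplies $\det G$ by $1+m^\top G^{-1}m$. Hence $\sum\min\{1,m^\top G^{-1}m\}=O(d\log\kappa)$, and w.h.p.\ the number of kept rows is
\[
N=\Ot(\eps^{-2}d\log\kappa).
\]
This stage takes time $\Ot(T+\nnz(A)+Nd^{\omega-1})$. After rescaling $\eps$ by a constant, it remains to maintain a solution of loss at most $(1+\eps)\OPT$ for the kept rows. Below, $H$ and $\OPT$ refer to the kept rows. Since $\OPT=1/(\widetilde G^{-1})_{d+1,d+1}$, it grows by a factor $O(\kappa^2)$ in total.

\subsection{Analysis for oblivious adversary}

The last coordinate of a draw from the source for $\widetilde G$ has variance $1/\OPT$. So $O(\log d)$ further draws per kept row estimate $\OPT$ within $10\%$. Divide the kept rows into \emph{epochs}. An epoch begins by computing the exact solution $x_0$ and its loss $\OPT_0$, in time $\Ot(d^\omega)$. A new epoch begins after $d$ rows, or as soon as the estimate exceeds $3\OPT_0$. There are $O(N/d+\log\kappa)$ epochs, and $\OPT\le4\OPT_0$ within each. The kept rows and the epochs do not depend on the randomness used below, so we regard them as fixed.

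Number the rows of an epoch $t=1,2,\dots$, and define $H_t$, $\OPT_t$ and the exact solution $x_t^*$ accordingly. Let $t'=t-2^j$, where $2^j$ is the largest power of two dividing $t$. Put
\[
\ell=\lceil\log_2(d+1)\rceil,\qquad \sigma^2=\eps\OPT_0/(4d\ell^2).
\]
For each $j$ we keep a separate Gaussian source for $H$. We feed it rows with a delay, so that it holds $H_{t'}$ when it is used at time $t$.

Let $U$ and $\beta$ be the rows and labels numbered $t'+1,\dots,t$, and put $\rho=\beta-Ux_{t'}$. Start with $m=c(2^j+\log d)$. Draw $m$ columns $X$ from source $j$ and form $R=UX+\Xi$. If $\|R^+\rho\|>\sigma$, double $m$ and try again with new draws. Otherwise output
\[
x_t=x_{t'}+XR^+\rho .
\]

\paragraph{Correctness.} Take $S,K,X'$ from Lemma~\ref{lem:cond} with $H=H_{t'}$. We use the standard identities of recursive least squares:
\[
x_t^*=x_{t'}^*+K(\beta-Ux_{t'}^*),\qquad I-KU=H_t^{-1}H_{t'},\qquad \OPT_t-\OPT_{t'}=\|\beta-Ux^*_{t'}\|^2_{S^{-1}} .
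\]
Since $RR^+=I$ almost surely, $XR^+\rho=K\rho+g_t$ with $g_t=X'R^+\rho$. Given the past and the matrices $R$ of all tries, $g_t$ is a centered Gaussian with covariance $\|R^+\rho\|^2H_t^{-1}\preceq\sigma^2H_t^{-1}$. The error $e_t=x_t-x_t^*$ satisfies $H_te_t=H_{t'}e_{t'}+H_tg_t$. Therefore
\begin{equation}\label{eq:chain}
e_t=H_t^{-1}\sum_sH_sg_s,
\end{equation}
where $s$ ranges over the at most $\ell$ positive numbers among $t,t',t'',\dots$. Since $H_s\preceq H_t$, w.h.p.\ $\|e_t\|_{H_t}\le\sum_s\|g_s\|_{H_s}\le2\ell\sigma\sqrt d$. So the loss of $x_t$ is $\OPT_t+\|e_t\|_{H_t}^2\le(1+\eps)\OPT_t$.

\paragraph{Running time.} W.h.p.\ $RR^\top\succeq(m/4)S$ in every try, so $\|R^+\rho\|^2\le4\|\rho\|^2_{S^{-1}}/m$. We have $\rho=(\beta-Ux_{t'}^*)-Ue_{t'}$. By \eqref{eq:chain}, $S^{-1/2}Ue_{t'}$ is a sum of at most $\ell$ vectors $S^{-1/2}UH_{t'}^{-1}H_sg_s$ with $s\le t'$.

Because $U$ is fixed, each of these is conditionally a centered Gaussian in $\R^{2^j}$, with covariance at most $\sigma^2S^{-1/2}UH_{t'}^{-1}U^\top S^{-1/2}\preceq\sigma^2I$. Hence w.h.p.\ $\|Ue_{t'}\|_{S^{-1}}^2=\Ot(2^j\sigma^2)$. The number of columns drawn at time $t$ is therefore
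\[
\Ot(2^j)+O\big((\OPT_t-\OPT_{t'})/\sigma^2\big).
\]
For fixed $j$ the intervals $(t',t]$ are disjoint. So an epoch in which $\OPT$ grows by a factor $1+\delta\le4$ draws $\Ot(d+d\delta/\eps)$ columns. The values $\delta$ sum to $O(\log\kappa)$ over all epochs. In total we draw $\Ot(N+\eps^{-1}d\log\kappa)$ columns. Each costs amortized time $\Ot(d^{\omega-1})$, including its share of the computation of $UX$ and $R^+\rho$. This proves the first bound of Theorem~\ref{thm:inc}.

\subsection{Analysis for adaptive adversary}

Put $k=\lfloor\sqrt d\rfloor$ and divide the kept rows into phases of at most $k$ rows. At the start of a phase, update a factor for $H$ by Lemma~\ref{lem:factor}. Use it to compute the exact solution $x_0$ and its loss $\OPT_0$, and start Lemma~\ref{lem:dir} for $H$. Let $U$ and $\beta$ be the rows and labels received in the phase, and put $\rho=\beta-Ux_0$. After each row, minimize
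\[
F(y)=\|y\|^2+\|UYy-\rho\|^2 .
\]
As in Lemma~\ref{lem:out}, this takes time $d^{3/2+o(1)}$. By Lemma~\ref{lem:dir}(i), the loss of $x_0+Yy$ is at most $\OPT_0+F(y)$. If $F(y)\le\eps\OPT_0$, we output this vector. Otherwise we begin a new phase and output the exact solution.

Let $x^*$ be the current optimum. Applying Lemma~\ref{lem:dir}(ii) to $w=x^*-x_0$ gives
\[
\min F\le k\|w\|_H^2+\|Uw-\rho\|^2\le k(\OPT-\OPT_0).
\]
So a phase ends early only if $\OPT$ has grown by a factor $1+\eps/k$. There are $O(N/k+k\eps^{-1}\log\kappa)$ phases, and each costs $d^{2+o(1)}$. This completes the proof of Theorem~\ref{thm:inc}. \qed

\section{Lower bound for partially dynamic LSR}

\begin{theorem}[Formal version of Theorem~\ref{thm:i4}]
Let $C\ge1$ and $0<\gamma<1/2$ be constants. Suppose a data structure with polynomial preprocessing time maintains a $C$-approximate solution under $d$ adaptive insertions, in total time $O(d^{5/2-\gamma})$ and with failure probability at most $d^{-2}$. Then the $\omv$ Conjecture is false. This holds even for instances with $\kappa=\poly(d)$.
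\end{theorem}

\begin{proof}
Let $B\in\{0,1\}^{n\times n}$ and $d=2n$. Put $q=\lceil n^{(1-\gamma)/2}\rceil$, $r=\lceil100C^2q\rceil$ and $\lambda=n^{10}$. We construct a procedure \textsc{Halve}. Given a unit vector $v$, it returns a vector $x$ with $\|v-x\|\le1/2$, together with $Bx$ up to error $n^{-8}$. Applying it $O(\log n)$ times, each time to the normalized residual, gives $Bz$ up to error less than $1/2$ for any $z\in\{0,1\}^n$.

\medskip\noindent\textbf{Setup.} We use $n$ copies of the data structure in round-robin order, and each serves $q$ calls. A copy starts with the loss $q+\|y\|^2+\lambda^2\|By-w\|^2$ and a reference point $p=0\in\R^n$. To \emph{pin} a unit vector $c$, we insert the row that adds $\lambda^2(\langle c,y\rangle-\langle c,p\rangle)^2$ to the loss, using the current $p$.

Let $c_1,c_2,\dots$ be the vectors pinned in a copy. There will be at most $q(r+1)=O(n^{1-\gamma})$ of them. We maintain $|\langle c_i,c_{i'}\rangle|\le1/(2n)$ for $i\ne i'$, so their Gram matrix has eigenvalues in $[1/2,3/2]$. At the start of each call, we know $Bp$, and we know each $Bc_i$ up to error $4C\sqrt q/\lambda$.

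\medskip\noindent\textbf{The procedure.}
\begin{enumerate}
\item Starting from $u=v$, repeat $u\leftarrow u-\sum_i\langle c_i,u\rangle c_i$ for $O(\log n)$ rounds. A round does not increase $\|u\|$, and it at least halves the norm of $(\langle c_i,u\rangle)_i$. We obtain $v=u+\sum_ia_ic_i$ with $\|u\|\le1$, $\|a\|\le3$ and $|\langle c_i,u\rangle|\le\lambda^{-2}$. If $\|u\|\le1/2$, return $x=\sum_ia_ic_i$.
\item Put $p_{\rm old}=p$, replace $p$ by $p+u$, and pin $u/\|u\|$.
\item For $j=1,\dots,r$, read the output $(y_j,w_j)$ and put $e_j=y_j-p$. If $\|e_j\|\le1/2$, stop with $(\bar y,\bar w)=(y_j,w_j)$. Otherwise pin $e_j/\|e_j\|$. If the loop finishes, let $(\bar y,\bar w)$ be the average of the $r$ outputs.
\item Return $x=\sum_ia_ic_i+\bar y-p_{\rm old}$, and estimate $Bx$ by $\sum_ia_iBc_i+\bar w-Bp_{\rm old}$.
\end{enumerate}

\noindent\textbf{Correctness.} The vector pinned in step 2 has inner product at most $2\lambda^{-2}$ in absolute value with each earlier one. The point $p$ is a combination of at most $q$ distinct pinned vectors with coefficients at most $1$, so $\|p\|^2\le3q/2$. After $c_i$ is pinned, $\langle c_i,p\rangle$ moves by at most $q\lambda^{-2}$. Hence $(p,Bp)$ always has loss at most $4q$, and every output has loss at most $4C^2q$. It follows that
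\[
\|e_j\|\le4C\sqrt q,\qquad \|By_j-w_j\|\le2C\sqrt q/\lambda,\qquad |\langle c_i,e_j\rangle|\le3C\sqrt q/\lambda
\]
for every $c_i$ pinned before $y_j$ is read. So step 3 also preserves near-orthogonality. If the loop finishes, then
\[
\|\bar y-p\|^2=\frac1{r^2}\Big\|\sum_je_j\Big\|^2\le\frac{3}{2r^2}\cdot r\cdot16C^2q\le\frac14 .
\]
In both cases $\|v-x\|=\|p-\bar y\|\le1/2$. The estimate of $Bx$ has error $O(\sqrt n\cdot\sqrt q/\lambda)\le n^{-8}$.

\medskip\noindent\textbf{Restoring the products.} After each round of $n$ calls, one multiplication of $n\times n$ matrices gives $Bu$ for the latest vector $u$ of every copy. From this we obtain the new $Bp$ and $Bu/\|u\|$. We estimate $Be_j/\|e_j\|$ by $(w_j-Bp)/\|e_j\|$, with error at most $4C\sqrt q/\lambda$. So each copy is ready before its next call, and the errors do not accumulate.

\medskip\noindent\textbf{Running time.} The amortized cost of a call is $O(n^{5/2-\gamma}/q)=O(n^{2-\gamma/2})$ for the data structure, $\Ot(n^{2-\gamma})$ for the vector operations, and $O(n^{1.81})$ for the matrix product by Strassen's algorithm. The $nq$ calls answer $\Omega(nq/\log n)\ge n$ queries, and all copies succeed with probability at least $1-1/n$. This contradicts the $\omv$ Conjecture. On a word RAM we store all numbers to precision $n^{-100}$, which is negligible in every estimate above.
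\end{proof}

\appendix
\section{Missing proofs from Section~\ref{sec:pre}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $X$ hold the updated rows, and let $Q$ be an orthonormal basis of the column space of $W^\top X^\top$. Then $W^\top G'W=I+QNQ^\top$, where $N$ has order $O(\sqrt d)$ and $I+N\succ0$. Compute $J$ with $JJ^\top=(I+N)^{-1}$. Then $W'=W+WQ(J-I)Q^\top$ is a factor for $G'$, and $G'^{-1}-G^{-1}=WQ(JJ^\top-I)(WQ)^\top$. The large products are covered by Fact~\ref{fact:mm}. The remaining steps take time $O(d^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
We use a tree of sketches followed by rejection sampling, a technique familiar from interior point methods \cite{BLL21}. Place the rows $e_i^\top$ at the leaves of a binary tree of depth $h=\Theta(\log d)$. Give each row a Gaussian vector $g_i$ of dimension $O(\log^3d)$. Each nonempty node stores the sum of $g_ie_i^\top$ over the rows below it. An update then takes time $\Ot(d)$. So does the Johnson--Lindenstrauss estimate of $\sum(Ez)_i^2$ over the rows below a node.

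Call a query \emph{good} if the estimates at all nodes have relative error at most $1/h$. To answer a query, walk down from the root, choosing each child with probability proportional to its estimate. For a good query, the walk reaches leaf $i$ with a known probability $\hat p_i=\Theta((Ez)_i^2/\|Ez\|^2)$. Let $\hat\mu$ be the estimate at the root. Compute $(Ez)_i$ exactly, and accept with probability $(Ez)_i^2/(c\hat\mu\hat p_i)$. For a suitable constant $c$, this lies between $\Omega(1)$ and $1$. One of $O(\log d)$ attempts accepts w.h.p., and an accepted index has exactly the oracle's law, whatever the $g_i$ are.

So the real process and the oracle process can be coupled to agree until a query is not good or all attempts fail. In the oracle process the operations are independent of the $g_i$. Hence w.h.p.\ all its queries are good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
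Let $W$ be the given factor and $n\in\{d,d+1\}$ its order.

\medskip\noindent\textbf{Step 1: a frame that spreads every vector.} We follow the tensor construction of \cite{IS10}. Put $h=\lceil\sqrt{\log_2n}\rceil$ and $b=2^h$. For suitable constants $c_1,c_2>0$, a scaled Gaussian matrix $F_0\in\R^{b\times c_1b}$ satisfies $\|F_0\|\le1$ and $\|F_0^\top v\|_1\ge c_2\sqrt{c_1b}\,\|v\|$ for all $v$, with probability $1-e^{-\Omega(b)}$ \cite{FLM77}.

Such lower bounds multiply under tensor products. Indeed, suppose $\|Pv\|_1\ge a\|v\|$ and $\|P'v\|_1\ge a'\|v\|$ for all $v$. For any matrix $X$, Minkowski's inequality gives
\[
\sum_{i,j}|(PXP'^\top)_{ij}|\ge a'\sum_i\|(PX)_{i,*}\|\ge a'\Big(\sum_j\|PX_{*,j}\|_1^2\Big)^{1/2}\ge aa'\|X\|_{\mathsf F}.
\]
Let $F$ consist of the first $n$ rows of $F_0^{\otimes h}$. It has $N=n^{1+o(1)}$ columns, $\|F\|\le1$, and $F^\top v$ can be computed in time $n^{1+o(1)}$. For a unit vector $v$ we have $\|F^\top v\|_1\ge\sqrt N/\eta$, where $\eta=c_2^{-h}=n^{o(1)}$.

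Call a coordinate of $F^\top v$ \emph{large} if its absolute value is at least $1/(2\eta\sqrt N)$. The large coordinates have $\ell_1$-norm at least $\sqrt N/(2\eta)$ and $\ell_2$-norm at most $1$. So there are at least $N/(4\eta^2)$ of them.

\medskip\noindent\textbf{Step 2: sampling.} This is a small-ball argument in the style of \cite{KM15}. Round $k$ down to a power of two, and put $\pi=c\,\eta^4\log d/k$ for a large constant $c$. If $\pi\ge1$, then $k=d^{o(1)}$ and $Y_t=W$ works. Otherwise let $J_t$ contain each column index independently with probability $\pi$, and put $Y_t=WF_{*,J_t}$. W.h.p.\ $|J_t|\le d^{1+o(1)}/k$. Property (i) holds because $W^\top GW=I$ and $\|F\|\le1$.

Nothing produced before step $t$ depends on $J_t$, so $J_t$ is independent of $U_t$. Let $v$ range over the unit vectors in the column space of $W^\top U_t^\top$, which has dimension $O(\sqrt d)$. The set of large coordinates is determined by the position of $v$ relative to $2N$ affine hyperplanes. So only $d^{O(\sqrt d)}$ such sets occur. Since $\pi N/(4\eta^2)\ge(c/4)\sqrt d\log d$, a Chernoff bound and a union bound show that w.h.p.\ $J_t$ meets each of them in at least $\pi N/(8\eta^2)$ indices. Therefore
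\[
\|F_{*,J_t}^\top v\|^2\ge\pi/(32\eta^4)\ge1/k
\]
for all these $v$. Equivalently, $(U_tY_t)(U_tY_t)^\top\succeq(U_tW)(U_tW)^\top/k$. It follows that $y=(U_tY_t)^+U_tw$ satisfies $U_tY_ty=U_tw$ and $\|y\|^2\le k\|W^{-1}w\|^2=k\|w\|_G^2$. This is (ii).

\medskip\noindent\textbf{Step 3: computing $U_tY_t$.} We use look-ahead batching, as in \cite{BNS19}. Compute $WF$ at the start, in time $d^{2+o(1)}$. Divide the steps into blocks of $k$, and draw the sets $J_t$ of a block when it begins. When a block ends, multiply its rows by $WF$, in time $d^{2+o(1)}$.

It remains to find $u_i^\top Y_t$ for the rows $u_i$ with $i\le t$ in the current block. For $i=t$ we compute it directly. For $i<t$, there is a unique dyadic interval that has $i$ in its first half and $t$ in its second half. At the midpoint of each dyadic interval of length $2\ell\le k$, we multiply the $\ell$ rows of the first half by the $\ell d^{1+o(1)}/k$ columns used in the second half.

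Put $n'=\lceil\ell d/k\rceil$. Since $\ell\le k\le d/k$, we have $\ell\le\sqrt{n'}$. The product splits into $(d/n')d^{o(1)}$ products with dimensions $\ell,n',n'$. By Fact~\ref{fact:mm} it takes time $\ell d^{2+o(1)}/k$. Summing over the $O(\log d)$ values of $\ell$ gives amortized time $d^{2+o(1)}/k$ per step.
\end{proof}

\end{document}
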